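\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmargin=80pt,vmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{question}[subsubsection]{Question}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
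\newcommand{\unit}{\mathbf{1}}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\vecc}{\mathsf{vec}}
\newcommand{\sm}{\mathsf{smd}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oS}{\overline{S}}

\begin{document}
\title{Universal tensor categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p>2$ we construct Frobenius exact tensor categories containing objects with a new kind of symmetry, which are $(p-1)$-th roots of odd objects. These categories cannot be obtained by interpolating Frobenius exact categories of moderate growth. We then show that nothing else is missing, by classifying the objects of all Frobenius exact pre-Tannakian categories, of arbitrary growth, up to local isomorphism and stabilisation. A main step is a universal property for the interpolation of the general linear groups at a $p$-adic parameter.
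\end{abstract}

\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$. A `tensor category' is an abelian rigid symmetric monoidal $k$-linear category with $\End(\unit)=k$. It is `pre-Tannakian' if its objects have finite length. We study the question of what a single object in such a category can look like. For objects of two pre-Tannakian categories we write $X\sim X'$ if they are locally isomorphic, meaning that they become isomorphic over some non-zero commutative algebra, see \ref{DefEq}.

In characteristic zero the answer was predicted by Deligne \cite[Question~10.18]{De07}. It was proved by Entova-Aizenbud, Hinich and Serganova \cite{EHS}, and again by Coulembier \cite{AbEnv} as an application of his existence theorem for abelian envelopes. Every object is the image, under an exact tensor functor, of the generator of $\Rep\,\GL(m|n)$ or of the abelian envelope of $[\GL_t,k]$. Locally there are thus only super vector spaces and their interpolations.

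From now on $k$ has characteristic $p>0$. By \cite{HK}, every object still comes from a universal tensor category, but that theory does not say what the universal categories are. Two kinds of examples are well known. One is the Verlinde category $\Ver_p$, with simple objects $L_1,\dots,L_{p-1}$, along with its higher analogues from \cite{BEO,AbEnv}. The other is Deligne's interpolation $\bV_t$ of the categories $\Rep\,\GL_n$, with generator $V_t$, where the parameter $t$ lies in $\mZ_p$, see \cite{Ha,HK}.

We consider `Frobenius exact' categories. This class contains all semisimple categories, and by Coulembier, Etingof and Ostrik \cite{CEO} its members of moderate growth are precisely the categories which fibre over $\Ver_p$. One might therefore expect that, without a growth condition, every object is locally a sum of objects $L_i$ and $V_t\otimes L_i$. We show that this is true for $p=2$ and false for every odd $p$.

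The `type' of $X$ is the set of non-projective indecomposable $k\SG_p$-modules which occur as summands of $X^{\otimes p}$, see \ref{DefFr}. There are $(p-1)^2$ such modules, and only $p-1$ of them occur in $\Ver_p$. Among the $2p-2$ syzygies $\Omega^bk$ of the trivial module, for $p$ odd, $\Ver_p$ sees only $\Omega^0k=k$ and $\Omega^{p-1}k=\mathrm{sgn}$, through the even and the odd line.

\begin{thmA}\label{ThmA}
For all $t\in\mZ_p$ and $b\in\mZ$ there exists a Frobenius exact pre-Tannakian category $\bV_t^b$, defined over $\mF_p$, which contains an object of dimension $t\bmod p$ and of type $\{\Omega^bk\}$.
\end{thmA}

If $p-1$ does not divide $b$, it follows from \cite{CEO} that $\bV_t^b$ has no exact tensor functor to any ultraproduct of Frobenius exact categories of moderate growth.

For $p>2$ we normalise the object for $b=1$ to an object $W$ of type $\{\Omega k\}$ with $W\otimes W^\vee\sim V_1$, see \ref{DefW}. Its $(p-1)$-th power has the type of the odd line. Here $V_1$ is an object of infinite rank with $V_1\otimes V_t\sim V_t$ for all $t$, and we regard $-\otimes V_1$ as a stabilisation. The second theorem states that $W$ is the only new building block.

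\begin{thmA}\label{ThmB}
Let $X$ be an object of a Frobenius exact pre-Tannakian category. There are a unique subset $\Sigma\subset\{1,\dots,p-1\}\times\{0,\dots,p-2\}$ and unique $t_{i,b}\in\mZ_p$ with
$$X\otimes V_1\;\sim\;\bigoplus_{(i,b)\in\Sigma}V_{t_{i,b}}\otimes L_i\otimes W^{\otimes b}.$$
All choices occur. If $\Sigma$ contains only pairs with $b=0$, which is automatic for $p=2$, then
$$X\;\sim\;\bigoplus_{i=1}^{p-1}Y_i\otimes L_i\qquad\text{for unique }\;Y_i\in\{\unit^{\oplus n}\mid n\in\mN\}\sqcup\{V_t\mid t\in\mZ_p\}.$$
\end{thmA}

We do not know whether the stabilisation can be avoided when $W$ occurs, see Question~\ref{Quest}. We also make no attempt at a classification beyond the Frobenius exact case, where the higher Verlinde categories enter, see \cite{BEO,CF}.

\subsection*{The universal property of $\bV_t$}
Theorem~\ref{ThmB} rests on the following analogue of the main theorem of \cite{EHS}, which needs neither Frobenius exactness nor finite length. Any strict polynomial functor $F$ can be evaluated, in a right exact way, on any object $X$. We call $X$ `faithfully flat' if $F\mapsto F(X)$ is exact and faithful. The corresponding condition in characteristic zero is that no Schur functor kills $X$. We write $\Dim X=t$ if the divided powers satisfy $\dim\Gamma^rX=\binom{t+r-1}{r}$ for all $r$. This is a $p$-adic dimension in the sense of \cite{EHO}.

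\begin{thmA}\label{ThmC}
For every tensor category $\bT$, evaluation at $V_t$ is an equivalence from the category of exact tensor functors $\bV_t\to\bT$ to the groupoid of faithfully flat objects $X\in\bT$ with $\Dim X=t$.
\end{thmA}

\subsection*{Method and earlier work}
For fixed $t$, all the categories $\bV_t^b$ are hearts of t-structures on one tensor triangulated category, and $\bV^0_t=\bV_t$. In the heart $\bV_t^b$, the $j$-th Frobenius twist of the generator is shifted by $b(p^j-1)/(p-1)$. Tensor categories were built as hearts before by Comes and Ostrik \cite{CO}. Our t-structures come from complexes of permutation modules of the kind introduced by Rickard \cite{Ri2}, which we control by a lemma of Bouc \cite{Bo}. The filtration on a Tate complex in the proof of Theorem~\ref{ThmA} is in the spirit of Kaledin \cite{Ka}. Splitting off trivial summands locally goes back to Deligne \cite{De90} and was developed in characteristic $p$ in \cite{Tann}. The idea of applying the Frobenius functor to its own output is taken from \cite{Os,CEO}.

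\subsection*{Structure of the paper}
Section~\ref{Prel} contains background. In Section~\ref{SecYoung} we construct tilting complexes of Young modules. We use them in Section~\ref{SecNew} to prove Theorem~\ref{ThmA}. Theorem~\ref{ThmC} is proved in Section~\ref{SecUni} and Theorem~\ref{ThmB} in Section~\ref{SecClass}.

\section{Preliminaries}\label{Prel}
We set $\mN=\{0,1,2,\dots\}$ and $\mF=\mF_p$. Tensor functors are linear and symmetric monoidal. Exact tensor functors between tensor categories are faithful. As $\mF$ is perfect, a pre-Tannakian category over $\mF$ gives one over $k$ by extension of scalars, and we use the same symbol for both.

\subsection{Local isomorphisms}
\subsubsection{}\label{DefEq}
A statement in a tensor category $\bT$ holds {\bf locally} if it holds in the category of $A$-modules after applying $A\otimes-$, for some non-zero commutative algebra $A$ in $\Ind\bT$. The functor $A\otimes-$ is exact and faithful.

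For objects $X\in\bT$ and $X'\in\bT'$ of pre-Tannakian categories, we write $X\sim X'$ if they are locally isomorphic in the Deligne product $\bT\boxtimes\bT'$. This means that the algebra representing isomorphisms $X\to X'$, a quotient of $\Sym(X\otimes X'^\vee\oplus X'\otimes X^\vee)$, is non-zero. That can be tested after any exact tensor functor. So $\bT\boxtimes\bT'$ can be replaced by any tensor category which receives exact tensor functors from $\bT$ and $\bT'$. Hence $\sim$ is an equivalence relation, it respects $\oplus$ and $\otimes$, and $X\sim H(X)$ for every exact tensor functor $H$.

\subsection{Group actions}
Let $\bT$ be pre-Tannakian over $k$, and let $Y\in\bT$ carry an action of a finite group $G$.

\subsubsection{}
For a $kG$-module $M$ we set $\uHom_G(M,Y)=(M^\ast\otimes Y)^G$. We write $\Triv_GY$ for the image of $Y^G\to Y_G$. Choose an exact faithful linear functor $\omega:\bT\to\vecc_k$, and let $\sm(Y)$ be the set of isomorphism classes of indecomposable summands of the $kG$-module $\omega(Y)$.

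For an indecomposable $M$ with left almost split map $M\to M'$, let $m_M(Y)$ be the cokernel of $\uHom_G(M',Y)\to\uHom_G(M,Y)$. Then $M\in\sm(Y)$ if and only if $m_M(Y)\ne0$. So $\sm(Y)$ does not depend on $\omega$, and it is preserved by exact faithful linear functors. We write $Y\preceq Y'$ if $Y$ is locally an equivariant direct summand of $Y'$.

\begin{lemma}\label{LemG}
\begin{enumerate}[label=(\roman*)]
\item If $Y\preceq Y'$, then $\sm(Y)\subset\sm(Y')$.
\item If $Y'$ is a $G'$-object, then for the group $G\times G'$ the set $\sm(Y\otimes Y')$ consists of the modules $M\boxtimes M'$ with $M\in\sm(Y)$ and $M'\in\sm(Y')$.
\item If all epimorphisms in $\bT$ split locally, then $\Triv_GY\preceq Y\preceq\bigoplus_{M\in\sm(Y)}M\otimes\uHom_G(M,Y)$.
\item If $G=\langle g\rangle$ has order $p$ and $Y'$ is another $G$-object, then $g\otimes1$ acts trivially on $\Triv_G(Y\otimes Y')$.
\end{enumerate}
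\end{lemma}
\begin{proof}
Part (i) holds because $m_M$ commutes with $A\otimes-$. The exact faithful functors $\otimes:\bT\boxtimes\bT\to\bT$ and $\omega\boxtimes\omega$ reduce (ii) and (iv) to the case of vector spaces. There (ii) is clear. For (iv), the endomorphism $g-1$ of $Y$ is central and nilpotent in $\End_G(Y)$, hence negligible. So $(g-1)\otimes1$ is negligible and vanishes on $\Triv_G$.

The same reduction shows that
$$\bigoplus_{M\in\sm(Y)}\uHom_G(M,Y)\otimes(M\otimes Y^\vee)^G\;\to\;(Y\otimes Y^\vee)^G$$
is an epimorphism. A local lift of the coevaluation gives the second relation in (iii). For the first, split $Y^G\twoheadrightarrow\Triv_GY\hookrightarrow Y_G$ locally.
\end{proof}

\subsection{The Frobenius functor}
We recall results from \cite{Os,EO}, \cite[Theorem~C]{Tann} and \cite[\S3]{CEO}.

\subsubsection{}\label{DefFr}
Let $\bS$ be the semisimplification of $\Rep\,\SG_p$. Its simple objects are the non-projective indecomposable modules $S$. For a pre-Tannakian $\bT$, the (enriched) Frobenius functor
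$$\Fr:\bT\to\bT\boxtimes\bS,\qquad X\mapsto\bigoplus_S\Fr_S(X)\boxtimes S,\qquad\Fr_S(X)=m_S(X^{\otimes p}),$$
is additive, symmetric monoidal and semilinear for the Frobenius of $k$. The {\bf type} of $X$ is $\{S\mid\Fr_S(X)\neq0\}$. We call it {\bf trivial} if it is contained in $\{k\}$. We write $\Fr_+X=\Fr_k(X)=\Triv_{\SG_p}(X^{\otimes p})$.

The category $\bT$ is {\bf Frobenius exact} if the following equivalent conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $\Fr$ is exact;
\item every epimorphism in $\bT$ splits locally;
\item for every non-zero $w:\unit\to Z$, the power $w^p:\unit\to S^pZ$ is non-zero.
\end{enumerate}
This class is closed under Deligne products.

\subsubsection{}\label{FactsS}
For $p=2$ we have $\bS=\Ver_2=\vecc$. Let $p>2$. By Green correspondence, a simple object of $\bS$ is given by a Jordan block for $C_p$ of size $1\le i<p$ and a character of $\mF^\times$. The restriction functor $\bS\to\Ver_p$ sends it to $L_i$. The invertible objects are the $\Omega^ck$ with $c\in\mZ/(2p-2)$, and $\Omega^{p-1}k=\mathrm{sgn}$. Those with $c$ even are the ones with $i=1$. The invertible objects act freely on the simple objects, with orbits labelled by the sets $\{i,p-i\}$.

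In $\Ver_p$ we have $\Fr(L_i)=\alpha_i\boxtimes\beta_i$, where $\alpha_i$ is invertible, $\beta_i$ is a simple object in the orbit $\{i,p-i\}$, and $\beta_{p-i}=\beta_i\otimes\mathrm{sgn}$. Consequently every simple object of $\bS$ has a unique expression
\begin{equation}\label{eqS}
S=\beta_i\otimes\Omega^bk,\qquad1\le i\le p-1,\quad0\le b\le p-2.
\end{equation}

\subsection{Polynomial functors}
\subsubsection{}\label{FactsP}
Let $\cP=\bigoplus_n\cP_n$ be the category of strict polynomial functors over $\mF$. Let $\cY_n$ be the category of summands of sums of the permutation modules $M^\lambda=\mF[\SG_n/\SG_\lambda]$. It is closed under tensor products and duals. The assignment
$$M\mapsto\Gamma_M,\qquad\Gamma_M(U)=(M\otimes U^{\otimes n})^{\SG_n},$$
identifies $\cY_n$ with the category of projective objects in $\cP_n$, and sends $M^\lambda$ to $\Gamma^\lambda=\bigotimes_i\Gamma^{\lambda_i}$. The injective objects are the summands of sums of the $S^\lambda=\bigotimes_iS^{\lambda_i}$. By \cite{Do} and \cite[\S3]{FS}, $\cP_n$ has finite global dimension, and
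\begin{equation}\label{eqFS}
\Ext^\ast_{\cP}(F,F')\;\xrightarrow{\sim}\;\Ext^\ast_{\GL_m}(F(\mF^m),F'(\mF^m))\qquad\text{for }m\ge\deg F,\deg F'.
\end{equation}

\subsubsection{}
For a $p$-subgroup $Q$ of a finite group, the Brauer quotient $M(Q)$ is the quotient of $M^Q$ by the transfers from proper subgroups. It sends $\mF[\Xi]$ to $\mF[\Xi^Q]$. On summands of permutation modules it commutes with tensor products and duals. We define $\ell:\cY_{pn}\to\cY_n$ by $\ell M=M(C_p^n)$. Then $\ell M^\lambda$ is $M^{\lambda/p}$ if $p$ divides all parts of $\lambda$, and zero otherwise.

\subsubsection{}
For a polynomial functor $F$ of degree $n$ and $M\in\cY_n$, we set $F\langle M\rangle=\Hom(\Gamma_M,F)$. This is exact in $F$, and $F\langle M^\lambda\rangle$ is the $\lambda$-weight space of $F$. The notation extends to functors of several variables, to functors with values in any $\mF$-linear abelian category, and to bounded complexes over $\cY_n$. There are natural isomorphisms
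\begin{gather}
(F\otimes F')\langle M\rangle\simeq(F\boxtimes F')\langle\Res M\rangle,\qquad
S^n(U\otimes U')\langle M,M'\rangle\simeq(M^\ast\otimes M'^\ast)_{\SG_n},\label{eqEv}\\
F^{(1)}\langle M\rangle\simeq F\langle\ell M\rangle.\label{eqTw}
\end{gather}
The first is the sum-diagonal adjunction, with $\Res$ the restriction to $\SG_{\deg F}\times\SG_{\deg F'}$. The second follows from $U^{\otimes n}\langle M\rangle=M^\ast$ and exactness. In the third, $F^{(1)}$ is the Frobenius twist. That isomorphism is induced by the Brauer map $\Gamma_M\to\Gamma_{\ell M}^{(1)}$, and for $M=M^\lambda$ it is the evident identification of weight spaces.

\section{Tilting complexes of Young modules}\label{SecYoung}
Fix $b\in\mZ$. All complexes are cochain complexes.

\subsection{A splitting lemma}
The following is a result of Bouc \cite{Bo}.

\begin{lemma}\label{LemBouc}
Consider the category of summands of permutation modules of a finite group $G$ over $\mF$. A morphism which is surjective on all Brauer quotients is split surjective. A bounded complex whose Brauer quotients have cohomology only in degree $0$ is homotopy equivalent to a summand of its term of degree $0$.
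\end{lemma}
\begin{proof}
By induction on $|Q|$, the morphism is surjective on $Q$-invariants for all $p$-subgroups $Q$. Its target is a summand of a sum of modules $\mF[G/Q]$, so it splits. This statement and its dual allow us to remove the outer terms of the complex one at a time.
\end{proof}

\subsection{The categories $\cB^b_n$}
For a $p$-subgroup $Q\le\SG_n$ with $o(Q)$ orbits on $\{1,\dots,n\}$, we set
$$d(Q)=\frac{n-o(Q)}{p-1}\in\mN.$$

\begin{definition}
The full subcategory $\cB_n^b\subset K^b(\cY_n)$ consists of the complexes $C$ such that, for every $p$-subgroup $Q$, the complex $C(Q)$ has cohomology only in degree $b\,d(Q)$. We call $C\in\cB_n^b$ {\bf sincere} if no $C(Q)$ is acyclic.
\end{definition}

\begin{prop}\label{PropB}
\begin{enumerate}[label=(\roman*)]
\item If $C\in\cB^b_n$ and $C'\in\cB^{-b}_n$, then $C\otimes C'$ is homotopy equivalent to an object of $\cY_n$.
\item There exists a sincere $\Theta\in\cB_n^b$. For any such $\Theta$, the object $\bigoplus_\lambda\Theta\otimes M^\lambda$ is tilting in $K^b(\cY_n)$, and $\cB^b_n$ consists of the summands of its multiples.
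\item The restriction of $C\in\cB^b_{n+n'}$ to $\SG_n\times\SG_{n'}$ is a summand of a sum of complexes $C_1\boxtimes C_2$ with $C_1\in\cB^b_n$ and $C_2\in\cB^b_{n'}$.
\item $\cB^b_n$ consists of the summands of the complexes $(\ell C)[bn]$ with $C\in\cB^b_{pn}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from Lemma~\ref{LemBouc}.

For (ii), set $e_\lambda(Q)=1$ if $Q$ is conjugate to a subgroup of $\SG_\lambda$, and $e_\lambda(Q)=0$ otherwise. Consider the complex $M^\lambda\oplus M^\lambda\to\mF$, given by the augmentation, in degrees $-1$ and $0$. Its Brauer quotient at $Q$ has non-zero cohomology precisely in degree $-e_\lambda(Q)$. We have $e_\lambda(Q)=1$ if and only if the partition of $n$ into orbit sizes refines $\lambda$. By unitriangularity, $b\,d$ is therefore an integer combination of the $e_\lambda$. So a suitable tensor product $\Theta$ of these complexes and their duals is a sincere object of $\cB^b_n$.

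For any sincere $\Theta$, the evaluation $\Theta\otimes\Theta^\ast\to\mF$ is split in $K^b(\cY_n)$, by (i) and Lemma~\ref{LemBouc}. Hence every $C\in K^b(\cY_n)$ is a summand of $\Theta\otimes(\Theta^\ast\otimes C)$. This shows that the $\Theta\otimes M^\lambda$ generate $K^b(\cY_n)$ as a thick subcategory. If $C\in\cB^b_n$, then $\Theta^\ast\otimes C$ lies in $\cY_n$ by (i), which gives the description of $\cB^b_n$. Part (i) also shows that $\Hom(C,C'[j])=0$ for $C,C'\in\cB^b_n$ and $j\ne0$.

For (iii), let $Q\le\SG_n\times\SG_{n'}$ have projections $Q_1$ and $Q_2$. Then $d(Q)=d(Q_1)+d(Q_2)$ and $(C_1\boxtimes C_2)(Q)=C_1(Q_1)\otimes C_2(Q_2)$. Moreover, $\Res M^\lambda$ is a sum of modules $M^\mu\boxtimes M^\nu$. So the previous paragraph applies to $\SG_n\times\SG_{n'}$, with $\Theta$ an external product of sincere complexes.

For (iv), we have $(\ell C)(Q)=C(C_p\wr Q)$ and $d(C_p\wr Q)=d(Q)+n$. Hence $(\ell C)[bn]\in\cB^b_n$, and it is sincere if $C$ is. Now use (ii) and $\ell(\Theta\otimes M^{p\lambda})=\ell\Theta\otimes M^\lambda$.
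\end{proof}

\section{New tensor categories}\label{SecNew}
Fix $t\in\mZ_p$ and $b\in\mZ$. We work over $\mF$.

\subsection{A Koszul complex}
\subsubsection{}\label{DefR}
Let $X$ be an object of a tensor category, and let $U,U'$ be finite dimensional $\mF$-spaces. Set
$$R_X=R_X(U,U')=\Sym(U\otimes X\oplus U'\otimes X^\vee).$$
The coevaluation gives a morphism $U\otimes U'\otimes\unit\to R_X$. After a choice of bases, this is a family of elements $c_{ij}\in\Hom(\unit,R_X)$. Let $\oR_X$ be the quotient by the ideal which they generate.

\begin{lemma}\label{LemKos}
If $\unit^{\oplus m}$ is locally a summand of $X$, for $m=\dim U\otimes U'$, then the Koszul complex $\Lambda^\bullet(U\otimes U')\otimes R_X$ is a resolution of $\oR_X$.
\end{lemma}
\begin{proof}
Write $A\otimes X=A^{\oplus m}\oplus X'$. Then $A\otimes R_X$ is a polynomial algebra in variables $x_{il},y_{jl}$ over the analogous algebra for $X'$, and $c_{ij}=\sum_lx_{il}y_{jl}+c'_{ij}$. Let $l$ run over the pairs $(i,j)$. Give the variables $x_{i,(i,j)}$ and $y_{j,(i,j)}$ weight $1$, and everything else weight $0$. For the resulting increasing filtration, the associated graded complex is the Koszul complex of the monomials $x_{i,(i,j)}y_{j,(i,j)}$. These involve disjoint variables, so that complex has no higher homology.
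\end{proof}

\subsection{A triangulated category}
\subsubsection{}
Choose integers $n_i\to\infty$ which converge $p$-adically to $t$, and a non-principal ultrafilter. Let $\bR$ be the ultraproduct of the categories $\Rep\,\GL_{n_i}$, and let $\cD$ be that of their bounded derived categories. Then $\bR$ is a tensor category over $\mF$, and it is the heart of a t-structure on $\cD$. The vector representations give an object $V=V_t\in\bR$ with $\Dim V=t$.

Let $\bD_t\subset\bR$ consist of the summands of sums of objects $\Gamma^\lambda V\otimes(\Gamma^\mu V)^\vee$. It is closed under tensor products and duals. By adjunction and \eqref{eqFS}, there are no higher extensions in $\cD$ between its objects. So we can identify
$$\cK:=K^b(\bD_t)$$
with a thick subcategory of $\cD$. It contains $F(V)\otimes F'(V^\vee)$ for all $F,F'\in\cP$. Let $\cK_m$ be the thick subcategory generated by those with $\deg F+\deg F'\le m$. It is closed under duals. The action of the centre of $\GL_{n_i}$ gives a $\mZ$-grading on $\cK$, with $\deg V=1$.

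\subsubsection{}
We write $R=R_V$ and $\oR=\oR_V$, and we view their homogeneous components as polynomial functors of $(U,U')$. The weight spaces of $R$ are $R_{\lambda\mu}=S^\lambda V\otimes S^\mu(V^\vee)$. By Lemma~\ref{LemKos}, the weight spaces $\oR_{\lambda\mu}$ lie in $\cK$, and
\begin{equation}\label{eqlow}
\ker(R_{\lambda\mu}\twoheadrightarrow\oR_{\lambda\mu})\;\in\;\cK_{|\lambda|+|\mu|-1}.
\end{equation}

\begin{definition}
An object of $\cK$ is {\bf $b$-costandard} if it has the form $\oR\langle C,C'\rangle$ with $C\in\cB^b_a$ and $C'\in\cB^{-b}_{a'}$, for some $a,a'\in\mN$.
\end{definition}

\begin{lemma}\label{LemWick}
\begin{enumerate}[label=(\roman*)]
\item In every weight, $\Hom(\unit,\bigotimes_{i=1}^r\oR(U_i,U'_i)[j])$ vanishes for $j\ne0$. For $j=0$ it is naturally isomorphic to $\Sym(\bigoplus_{i\ne i'}U_i\otimes U'_{i'})$.
\item If $N_1,\dots,N_r$ are $b$-costandard, then $\Hom(\unit,N_1\otimes\cdots\otimes N_r[j])=0$ for $j\neq0$.
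\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqFS} we have $\Hom(\unit,R_{\lambda\mu}[j])=\Ext^j_{\cP}(\Gamma^\mu,S^\lambda)$. So $R(U,U')$ has no higher cohomology, and its algebra of invariants is $\Sym(U\otimes U')$. Apply this to $U=\bigoplus U_i$ and $U'=\bigoplus U_i'$. The tensor product in (i) is resolved by $\Lambda^\bullet(\bigoplus_iU_i\otimes U_i')\otimes R(U,U')$. Taking invariants gives the Koszul complex of a subspace of the generators of $\Sym(U\otimes U')$. This proves (i).

Let $N_i=\oR\langle C_i,C_i'\rangle$. By (i), the groups in (ii) are the cohomology of the complex obtained by applying $\langle C_1,C_1',\dots,C_r,C_r'\rangle$ to $\bigotimes_{i\ne i'}\Sym(U_i\otimes U'_{i'})$. By \eqref{eqEv} and Proposition~\ref{PropB}(iii), this is a summand of a sum of tensor products of complexes $(C^\ast\otimes C'^\ast)_{\SG_n}$, with $C\in\cB^b_n$ and $C'\in\cB_n^{-b}$. These have cohomology only in degree $0$, by Proposition~\ref{PropB}(i).
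\end{proof}

\subsection{Monoidal t-structures}

\begin{theorem}\label{ThmT}
There is a bounded t-structure on $\cK$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cK^{\ge0}$ is generated, under extensions and summands, by the $N[-j]$ with $N$ $b$-costandard and $j\ge0$. Moreover $\cK^{\le0}=(\cK^{\ge0})^\vee$.
\item The heart $\bV^b_t$ is a pre-Tannakian category for the tensor product of $\cK$, and it contains $V$.
\item The type of $V$ in $\bV_t^b$ is $\{\Omega^bk\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cN_m$ be the thick subcategory generated by the $\oR_{\lambda\mu}$ with $|\lambda|+|\mu|=m$. By \eqref{eqlow}, $\cK_m$ is generated by $\cN_0,\dots,\cN_m$, and hence also by their duals. Lemma~\ref{LemWick}(i), for $r=2$, gives
$$\Hom(\cK_{m-1},\cN_m)=0=\Hom(\cN_m^\vee,\cK_{m-1}).$$
So the quotient functor $j^\ast:\cK_m\to\cK_m/\cK_{m-1}$ is part of a recollement, in which $j_\ast$ has image $\cN_m$ and $j_!$ has image $\cN_m^\vee$.

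We claim that the functor
$$\bigoplus_{a+a'=m}D^b(\cP_a\boxtimes\cP_{a'})\;\to\;\cK_m/\cK_{m-1},\qquad F\boxtimes F'\mapsto F(V)\otimes F'(V^\vee),$$
is an equivalence. By \eqref{eqlow}, it sends $S^\lambda\boxtimes S^\mu$ to $j^\ast\oR_{\lambda\mu}$ and $\Gamma^\nu\boxtimes\Gamma^\rho$ to $j^\ast\oR_{\rho\nu}^\vee$. Lemma~\ref{LemWick}(i) states that the natural map
$$\Hom(\Gamma^\nu,S^\lambda)\otimes\Hom(\Gamma^\rho,S^\mu)\;\to\;\bigoplus_j\Hom(\oR_{\rho\nu}^\vee,\oR_{\lambda\mu}[j])$$
is bijective. The projective objects generate the source, and so do the injective objects. Hence the functor is fully faithful. Its image is thick and contains generators, which proves the claim.

By Proposition~\ref{PropB}(ii), the objects $j^\ast N$, for $N$ $b$-costandard with $a+a'=m$, have the same additive closure as a tilting object. By \cite{Ri1}, followed by the derived Nakayama functor, we get an equivalence of $\cK_m/\cK_{m-1}$ with the bounded derived category of a finite dimensional algebra of finite global dimension, under which this additive closure consists of the injective modules. We give $\cK_m/\cK_{m-1}$ the corresponding t-structure. The objects $j^\ast N^\vee$ are projective modules by Lemma~\ref{LemWick}(ii). They generate the triangulated category, so every indecomposable projective is a summand of one of them.

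Gluing \cite[\S1.4]{BBD} now yields compatible bounded t-structures on the $\cK_m$, and hence one on $\cK$, with a heart in which all objects have finite length. Part (i) follows from $j_\ast j^\ast N=N$ and $j_!j^\ast N^\vee=N^\vee$.

By (i), $Z$ lies in $\cK^{\ge0}$ if and only if $\Hom(\unit,N\otimes Z[j])=0$ for all $j<0$ and all $b$-costandard $N$. By Lemma~\ref{LemWick}(ii), for $r=3$, this holds when $Z$ is a tensor product of two $b$-costandard objects. So $\cK^{\ge0}$, and dually $\cK^{\le0}$, is closed under tensor products. The objects $\unit$, $V$ and $V^\vee$ are $b$-costandard, so they lie in the heart. This proves (ii).

The part of $\cK_p$ of degree $p$ is $D^b(\cP_p)$. Its heart is a Serre subcategory of $\bV^b_t$ which contains $V^{\otimes p}$. The injective objects of that heart are the $I_C=S^p(U\otimes V)\langle C\rangle$ with $C\in\cB_p^b$, and
$$\Hom(V^{\otimes p},I_C)^\ast=H^0(C)$$
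as $\SG_p$-modules. So $\sm(V^{\otimes p})$ consists of the summands of the $k\otimes H^0(C)$. The complex $M^{(p-1,1)}\to\mF$, in degrees $0$ and $1$, is a sincere object of $\cB^1_p$ with cohomology $\Omega\mF$. Its $b$-th tensor power, formed with the dual if $b<0$, is sincere in $\cB^b_p$. Since $M^\lambda$ is projective for $\lambda\ne(p)$, part (iii) follows from Proposition~\ref{PropB}(ii).
\end{proof}

\subsubsection{}
The $0$-costandard objects lie in $\bR$. So for $b=0$ the inclusion $\cK\subset\cD$ is t-exact, and the heart is the abelian subcategory $\bV_t:=\cK\cap\bR$ of $\bR$ generated by the mixed tensor powers of $V$. This is the interpolation category of the introduction.

\subsection{Frobenius exactness}
The Frobenius twist of representations induces a triangulated functor $Z\mapsto Z^{(1)}$ on $\cK$. We continue to use the t-structure with heart $\bV^b_t$.

\begin{prop}\label{PropTw}
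On the part of $\cK$ of degree $e$, the functor $Z\mapsto Z^{(1)}[be]$ is t-exact.
\end{prop}
\begin{proof}
Consider polynomial functors $F(U,U')$ with values in $\bV_t$, one bidegree $(a,a')$ at a time. Call $F$ {\em positive} if $F\langle C,C'\rangle\in\cK^{\ge0}$ for all $C\in\cB_a^b$ and $C'\in\cB_{a'}^{-b}$. Positive functors are closed under summands, extensions and kernels of epimorphisms. They are closed under tensor products, by \eqref{eqEv}, Proposition~\ref{PropB}(iii) and the same property of $\cK^{\ge0}$.

Set $B=U\otimes U'$ and $E=U\otimes V\oplus U'\otimes V^\vee$. The functor $\oR$ is positive, and hence so is $\Sym E=\oR(U,0)\otimes\oR(0,U')$. Also $\Sym B$ is positive, by \eqref{eqEv} and Proposition~\ref{PropB}(i). Finite injective resolutions now show that $F(E)$ and $F(B)$ are positive for all $F\in\cP$. We apply this to the quotient $\oS$ of the symmetric algebra by the ideal generated by $p$-th powers.

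Let $R^{(1)}\subset R$ be the subalgebra of $p$-th powers, which is the Frobenius twist of $R$ in $U$, $U'$ and $V$ at once. Set $M=R/B^{(1)}R$. For $\GL_n$ with $n$ large, $R$ is a polynomial algebra which is free over $R^{(1)}$. By Lemma~\ref{LemKos} it is also free over $\Sym B$. This gives two natural filtrations on $M$.

The powers of the ideal generated by $B$ have associated graded $\oS(B)\otimes\oR$. So $M$ is positive. The powers of the ideal generated by $E^{(1)}$ have associated graded $\oR^{(1)}\otimes\oS(E)$. In total degree $pm$, the smallest term of the second filtration is $(\oR_m)^{(1)}$, where $\oR_m$ is the part of $\oR$ of total degree $m$. The quotient by this term is filtered by the $(\oR_{m'})^{(1)}\otimes\oS^{p(m-m')}(E)$ with $m'<m$. By induction on $m$, the functor $\oR^{(1)}$ is positive.

For $C\in\cB^b_{pa}$ and $C'\in\cB^{-b}_{pa'}$, equation \eqref{eqTw} gives
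$$\oR^{(1)}\langle C,C'\rangle\;\simeq\;\big(\oR\langle(\ell C)[ba],(\ell C')[-ba']\rangle\big)^{(1)}[b(a-a')].$$
By Proposition~\ref{PropB}(iv), we find $N^{(1)}[b\deg N]\in\cK^{\ge0}$ for all $b$-costandard $N$. The twist commutes with duals, so the proposition follows from Theorem~\ref{ThmT}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Theorem~\ref{ThmT}, it remains to verify \ref{DefFr}(c) for a non-zero $w:\unit\to Z$ in $\bV^b_t$. The injective hull of $\unit$ in the ind-completion is defined over $\mF$ and has degree $0$, so we may assume the same of $Z$ and $w$. We will show that the map on Tate cohomology
\begin{equation}\label{eqTate}
\unit=\hat H^{-1}(C_p,\unit)\;\to\;\hat H^{-1}(C_p,Z^{\otimes p})\subset(Z^{\otimes p})_{C_p},
\end{equation}
computed in $\bV^b_t$, is non-zero. This suffices, since the transfer $S^pZ\to(Z^{\otimes p})_{C_p}$ sends $w^p$ to $(p-1)!$ times \eqref{eqTate}.

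For an object $Y$ with an action of $C_p=\langle g\rangle$ and an even $m$, let $T_m(Y)$ be the part in degrees $-m,\dots,m$ of the Tate complex. All its terms are $Y$, and its differentials alternate between $1-g$ and the norm.

Represent $w$ by a chain map of bounded complexes over $\bD_t$. Choose an even $s\ge0$ such that $Z[s]$ lies in degrees $\le0$. Let $Z_\bullet$ be the simplicial object in $\bV_t$ with normalised complex $\mathrm N(Z_\bullet)=Z[s]$. For $F\in\cP$, the complex $\mathrm N(F(Z_\bullet))$ is bounded. So we have an object
$$K=\mathrm{Tot}\,\mathrm N\big(T_m(Z_\bullet^{\otimes p})\big)[-ps]\;\in\;\cK.$$
We compute its cohomology object $H^{-1}(K)\in\bV_t^b$ in two ways, for large $m$.

The shuffle map $Z^{\otimes p}[ps]\to\mathrm N(Z_\bullet^{\otimes p})$ is an equivariant quasi-isomorphism, and $Z^{\otimes p}$ lies in the heart. Hence the stupid filtration of $T_m$ gives $H^{-1}(K)\simeq\hat H^{-1}(C_p,Z^{\otimes p})$.

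On the other hand, for $Y\in\bR$ we have natural isomorphisms $\hat H^j(C_p,Y^{\otimes p})\simeq Y^{(1)}$. So the canonical filtration of $T_m$, taken in each simplicial degree, filters $K$. From subobjects to quotients, the graded pieces are
$$K'[m],\qquad Z^{(1)}[s-ps-j]\;\text{ for }-m<j<m,\qquad K''[-m],$$
with $K',K''\in\cK$ independent of $m$. By Proposition~\ref{PropTw}, $Z^{(1)}$ lies in the heart. The t-structure is bounded, so for large $m$ the outer pieces have no cohomology near degree $-1$. Hence $H^{-1}(K)\simeq Z^{(1)}$.

Both computations are natural for chain maps. They identify \eqref{eqTate} with $w^{(1)}:\unit\to Z^{(1)}$, which is a monomorphism in $\bV^b_t$ by Proposition~\ref{PropTw}.
\end{proof}

\section{The universal property}\label{SecUni}
Let $X$ be an object of a tensor category $\bT$. We continue to use $\bV_t$ over $\mF$. Exact tensor functors out of it extend uniquely to its extension of scalars.

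\subsection{Flat objects}
\subsubsection{}\label{DefFlat}
The assignment $\Gamma_M\mapsto(M\otimes X^{\otimes n})^{\SG_n}$ extends uniquely to a right exact tensor functor $\cP\to\bT$, written $F\mapsto F(X)$. We call $X$ {\bf flat} if this functor is exact, and {\bf faithfully flat} if it is also faithful.

In $\cP$, the functor $\Lambda^m$ is the image of the antisymmetriser, and $F^{(1)}=\Triv_{\SG_p}(F^{\otimes p})$. So if $X$ is flat, then $\Lambda^m(X)$ is the image of the antisymmetriser, and $F^{(1)}(X)=\Fr_+(F(X))$.

\begin{lemma}\label{LemSplit}
If $X$ is flat and $(\Lambda^m)^{(j)}(X)\ne0$ for all $j\in\mN$, then $\unit^{\oplus m}$ is locally a summand of $X$.
\end{lemma}
\begin{proof}
Take $U=U'=\mF^m$ in \ref{DefR}, and set $\delta=\det(c_{ij})$. Over $A=R_X[\delta^{-1}]$, the composite of the tautological maps $A^{\oplus m}\to A\otimes X\to A^{\oplus m}$ is invertible. So we need to show that $\delta^q\ne0$ for all $q=p^j$.

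Let $\lambda=(q,\dots,q)$, with $m$ parts. We can view $\delta^q$ as a morphism $\Gamma^\lambda X\to S^\lambda X$. It is the value at $X$ of a morphism $\phi:\Gamma^\lambda\to S^\lambda$ in $\cP$ which does not depend on $X$, because each monomial in the $c_{ij}$ is induced by a permutation of tensor factors. For the object $\mF^m$ in place of $X$, the element $\delta$ is a product of two determinants. So the image of $\phi(\mF^m)$ is the representation $\det^q$. Hence $(\Lambda^m)^{(j)}$ is a composition factor of the image of $\phi$, and $\phi(X)\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmC}}

\begin{lemma}\label{LemD}
If $\Dim X=t$, then the functor $\Gamma^\lambda V\mapsto\Gamma^\lambda X$ extends to a tensor functor $\bD_t\to\bT$, uniquely up to unique isomorphism.
\end{lemma}
\begin{proof}
Let $\cG\subset\cP$ be the full subcategory of the $\Gamma^\lambda$. Consider $\phi:P\otimes\Gamma^r\to P'\otimes\Gamma^r$ in $\cG$. We claim that the partial trace of $\phi(X)$ over $\Gamma^rX$ equals $\psi(X)$, for a morphism $\psi$ in $\cG$ which depends only on $\phi$ and $t$.

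We use induction on $r$. The morphism spaces in $\cG$ have the standard bases of the Schur algebras, whose elements consist of comultiplications, followed by a permutation of factors, followed by multiplications. Let $\phi$ be such an element. Let $\Gamma^c$ be the factor which passes from the last factor of the source to the last factor of the target. Then
$$\phi=(1\otimes\mu)\circ(\phi'\otimes\Gamma^c)\circ(1\otimes\Delta),$$
where $\Delta$ and $\mu$ are the comultiplication and multiplication between $\Gamma^r$ and $\Gamma^{r-c}\otimes\Gamma^c$. There are three cases.
\begin{itemize}
\item If $c=r$, the partial trace is $\binom{t+r-1}{r}\phi'$.
\item If $0<c<r$, it is $\tr_{\Gamma^{r-c}}\big(\phi'\circ(1\otimes\tr_{\Gamma^c}(\Delta\circ\mu))\big)$, and induction applies.
\item If $c=0$, then $\phi=(\phi_2\otimes\Gamma^r)\circ(1\otimes\sigma)\circ(\phi_1\otimes\Gamma^r)$, with $\sigma$ the braiding on $\Gamma^r\otimes\Gamma^r$. The partial trace is $\phi_2\circ\phi_1$.
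\end{itemize}
This proves the claim.

The claim applies to $V$ as well as to $X$. By \eqref{eqFS}, $\cG$ is a full monoidal subcategory of $\bD_t$. It is therefore a traced monoidal category, and evaluation at $X$ preserves traces. The objects $P(V)\otimes P'(V)^\vee$ form the category $\mathrm{Int}\,\cG$ of \cite{JSV}. By \cite[Proposition~5.2]{JSV}, a trace preserving tensor functor from $\cG$ to a rigid category extends uniquely to $\mathrm{Int}\,\cG$. We then pass to sums and summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
The object $V$ is faithfully flat with $\Dim V=t$, and exact tensor functors preserve these properties. Conversely, assume that $X$ has them. Lemma~\ref{LemD} gives a triangulated tensor functor
$$H:\cK=K^b(\bD_t)\to D^b(\bT).$$
By flatness, $H(F(V))\simeq F(X)$ for $F\in\cP$. So $H(R_{\lambda\mu})\simeq S^\lambda X\otimes S^\mu(X^\vee)$, compatibly with the projections from the mixed tensor powers. Multiplication by $c_{ij}$ is induced by inserting a coevaluation in such a tensor power. Hence $H$ sends the terms and differentials of the Koszul complex of $V$ to those of the Koszul complex of $X$.

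By Lemmata~\ref{LemSplit} and~\ref{LemKos}, the latter complex has no higher homology. So $H(\oR_{\lambda\mu})$ lies in $\bT$. Since $H$ commutes with duals, Theorem~\ref{ThmT}(i), for $b=0$, shows that $H$ is t-exact. It therefore restricts to an exact tensor functor $\bV_t\to\bT$ with $V\mapsto X$.

Now let $H'$ be any exact tensor functor, equipped with an isomorphism $H'(V)\simeq X$. By exactness and Lemma~\ref{LemD}, this extends uniquely to a monoidal isomorphism $H'\simeq H$ on $\bD_t$. Every $Z\in\bV_t$ is represented by a complex $C$ over $\bD_t$, functorially up to homotopy and compatibly with tensor products, and $H'(Z)=H^0(H'(C))$. So the isomorphism extends uniquely to $\bV_t$.
\end{proof}

\section{The classification}\label{SecClass}
Let $\bT$ be a Frobenius exact pre-Tannakian category over $k$.

\subsection{Objects of trivial type}
The objects of trivial type form a subcategory $\bT_0$ which is closed under subquotients, tensor products and duals. The functor $\Fr_+$ is an exact faithful endofunctor of $\bT_0$.

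\begin{prop}\label{PropTriv}
Every $Y\in\bT_0$ is equivalent to precisely one of the objects $\unit^{\oplus n}$, $n\in\mN$, and $V_t$, $t\in\mZ_p$.
\end{prop}
\begin{proof}
We proceed in three steps.

1: Let $D_j\le\SG_{p^j}$ be the $j$-fold wreath product of $\SG_p$. Call a $D_j$-object $Z$ {\em special} if $Z=\bigoplus_IZ_I$, with $I$ running over the proper subsets of $\{1,\dots,p^j\}$, such that $gZ_I=Z_{gI}$ and $Z_\emptyset$ is an object of $\bT_0$ with trivial action. We claim that $Y^{\otimes p^j}\preceq Z$ for a special $Z$.

This is clear for $j=0$. If it holds for $j$, then $Y^{\otimes p^{j+1}}\preceq Z^{\otimes p}$ for $D_{j+1}=D_j\wr\SG_p$. The object $Z^{\otimes p}$ has a decomposition of the required kind, except that $\SG_p$ acts on the summand $Z_\emptyset^{\otimes p}$. By Lemma~\ref{LemG}(iii),
$$Z_\emptyset^{\otimes p}\;\preceq\;Z'\oplus(k\SG_p\otimes Z'')$$
for objects $Z',Z''\in\bT_0$ with trivial action. We label $Z'$ by $\emptyset$, and $g\otimes Z''$ by the $g(1)$-th block of size $p^j$. This proves the claim. By Lemma~\ref{LemG}(i), every indecomposable $D_j$-summand of $\omega(Y^{\otimes p^j})$ is therefore trivial or has an intransitive vertex.

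2: We show by induction on $n$ that every $M\in\sm(Y^{\otimes n})$ is a summand of some $k\otimes M^\lambda$. If the vertex of $M$ is intransitive, then $M$ is a summand of $\Ind\,\Res M$ for a proper Young subgroup, and Lemma~\ref{LemG}(ii) applies. Otherwise $n=p^j$. The group $D_j$ contains the normaliser of a Sylow subgroup of $\SG_n$. So the restriction of $M$ to $D_j$ has a summand with transitive vertex, which is trivial by step 1. By Green correspondence, $M$ is trivial.

The right exact functor $F\mapsto\omega(F(Y))$ on $\cP_n$ is determined by the module $\omega(Y^{\otimes n})$. By the above, it is a summand of a sum of functors $F\mapsto k\otimes F\langle M^\lambda\rangle$. Hence $Y$ is flat.

3: If $\Lambda^m(Y)\neq0$, then $(\Lambda^m)^{(j)}(Y)=\Fr_+^j(\Lambda^m(Y))\ne0$ for all $j$. By Lemma~\ref{LemSplit}, $\unit^{\oplus m}$ is then locally a summand of $Y$. If this holds for all $m$, then $Y$ is faithfully flat. By \cite{EHO}, every object has $\Dim$ equal to some $t\in\mZ_p$, so $Y\sim V_t$ by Theorem~\ref{ThmC}.

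Otherwise, take $n$ maximal with $\Lambda^n(Y)\ne0$, and write $A\otimes Y=A^{\oplus n}\oplus Y'$. The vanishing of the antisymmetriser on $n+1$ factors forces $Y'=0$. Uniqueness holds because $\sim$ preserves $\Dim$ and the vanishing of antisymmetrisers.
\end{proof}

\subsubsection{}\label{DefW}
By computing $\Dim$ in an ultrapower of $\vecc$, we obtain
$$V_s\otimes V_t\sim V_{st},\qquad V_t^{\oplus n}\sim V_{nt}\;\;(n>0),\qquad\Fr_+V_t\sim V_t.$$
Let $p>2$, and let $V'\in\bV^1_1$ be the object from Theorem~\ref{ThmA}. Then $V'\otimes V'^\vee$ has trivial type and dimension $1$. So $V'\otimes V'^\vee\otimes V_1\sim V_u$ with $u\in1+p\mZ_p$. Take $v\in1+p\mZ_p$ with $v^2u=1$, and set
$$W=V'\otimes V_v\;\in\;\bV_1^1\boxtimes\bV_v.$$
This object is defined over $\mF$, has type $\{\Omega k\}$ and satisfies $W\otimes W^\vee\sim V_1$.

\subsection{Iterating the Frobenius functor}

\begin{prop}\label{PropIter}
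For every $Z\in\bT$, the object $Y=\Fr_+Z$ has trivial type.
\end{prop}
\begin{proof}
We may assume $p>2$. Since $\Fr$ is exact and symmetric monoidal, it commutes with $\Fr_+$. So in $\bT\boxtimes\bS$ we have
$$\Fr(Y)\;\simeq\;\Fr_+(\Fr Z)\;\simeq\;\bigoplus_{S,S'}\Fr_{S'}(\Fr_SZ)\boxtimes\Fr_{S'^\vee}(S).$$
By \ref{FactsS} and the tensor functor $\bS\to\Ver_p$, each $\Fr_{S'^\vee}(S)$ is invertible or zero. So the type of $Y$ consists of modules $\Omega^ck$.

Label the factors of $Z^{\otimes p^2}=(Z^{\otimes p})^{\otimes p}$ by $(x,y)\in\mF^2$, where $y$ labels the copy of $Z^{\otimes p}$. Let $Q=\mF^2$ act by translations, and let $Q_0\le Q$ be the group of translations in $x$. By Lemma~\ref{LemG}(iv), a translation in $x$ within a single copy of $Z^{\otimes p}$ acts trivially on $\Triv_{Q_0}(Z^{\otimes p^2})$. Hence so does the shear $(x,y)\mapsto(x+y,y)$.

The shear then acts trivially on the subquotient $\Triv_Q(Z^{\otimes p^2})$. All of $\GL_2(\mF)$ acts on that object, and the conjugates of the shear generate $\mathrm{SL}_2(\mF)$. So $(x,y)\mapsto(a^{-1}x,ay)$ acts trivially on it, for all $a\in\mF^\times$.

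By Lemma~\ref{LemG}(iii) we have $Y\preceq Z^{\otimes p}$. Thus $Y^{\otimes p}\preceq Z^{\otimes p^2}$ for the group $\SG_p\wr\SG_p$, where the base group acts trivially on $Y^{\otimes p}$. It follows that $\mF^\times$ acts trivially on $\Triv_{C_p}(Y^{\otimes p})$. By \ref{FactsS}, this excludes $\Omega^ck$ from the type of $Y$ for all even non-zero $c\in\mZ/(2p-2)$.

Finally, suppose that an odd $c$ occurs. Then $2c\ne0$ occurs for $Y\otimes Y$, which is a summand of $\Fr_+(Z\otimes Z)$. This contradicts the previous paragraph, applied to $Z\otimes Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We work in Deligne products of the categories involved, which are Frobenius exact. For $S$ as in \eqref{eqS}, set $E_S=L_i\otimes W^{\otimes b}$. For $p=2$ there is only $S=k$, with $E_S=\unit$. Then $\Fr(E_S)=E_S'\boxtimes S$ for some object $E'_S$. By \ref{FactsS} and \ref{DefW},
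\begin{equation}\label{eqE}
E_S'\otimes E_S'^\vee\;\sim\;\begin{cases}\unit&\text{if }b=0,\\ V_1&\text{if }b\neq0.\end{cases}
\end{equation}
By Propositions~\ref{PropIter} and~\ref{PropTriv}, the object
$$\Fr_+(X\otimes E_S^\vee)\;\simeq\;\Fr_S(X)\otimes E_S'^\vee$$
is equivalent to a unique $Y_S$ among the $\unit^{\oplus n}$ and $V_t$.

Let $X^\sigma$ denote $X$ after the scalars of $\bT$ have been twisted so that $\Fr$ becomes linear. Then $X^\sigma\sim\Fr(X)$. Twisting permutes the equivalence classes, respects $\oplus$ and $\otimes$, and fixes the classes of objects defined over $\mF$. In particular, $E_S\sim E'_S\boxtimes S$. Using \eqref{eqE}, we find
$$X^\sigma\otimes V_1\;\sim\;\bigoplus_S\Fr_S(X)\otimes E_S'^\vee\otimes V_1\otimes(E'_S\boxtimes S)\;\sim\;\bigoplus_SY_S\otimes V_1\otimes E_S.$$
The right-hand side is defined over $\mF$, so we can replace $X^\sigma$ by $X$. Each $Y_S\otimes V_1$ is zero or equivalent to some $V_t$. This proves the existence of the first decomposition, with $\Sigma$ corresponding to the type of $X$. If only $b=0$ occurs, the same computation is valid without the factor $V_1$, and gives the second decomposition.

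The operation $\Fr_+(-\otimes E_S^\vee)$ respects $\sim$. By \eqref{eqE} and \ref{DefW}, it recovers the coefficient of $E_S$ in either decomposition. This proves uniqueness. All choices occur, since the displayed sums lie in Frobenius exact categories.
\end{proof}

\begin{question}\label{Quest}
Let $X\in\bT$ have type $\{\Omega^bk\}$, with $b$ not divisible by $p-1$. Is $X\sim X\otimes V_1$?
\end{question}

\end{document}
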